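\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Four-body contacts of the super Efimov Fermi gas: complete tails and a universal loss rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Yu related the radio-frequency spectrum, the momentum distribution and the loss rate of two-dimensional $p$-wave fermions to a super Efimov three-body contact. We show that in any system of more than three atoms, two four-body contacts enter at the same order. We derive the complete $1/\omega^2$ and $1/q^4$ tails to leading logarithmic accuracy. For three atoms we recover the known momentum tail and correct the radio-frequency tail; two sum rules confirm the results. The new contacts also fix a loss rate that involves no inelasticity parameter and arises from dimer-dimer relaxation into super Efimov trimers. We obtain this rate in closed form by solving the four-body renormalization group flow, including its strongly coupled passage through each trimer scale. The same solution gives the widths of the super Efimov tetramers and shows that only finitely many of them are narrow.
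\end{abstract}

\maketitle

The short-distance structure of a dilute gas is encoded in a few thermodynamic quantities, the contacts, which tie together otherwise unrelated measurements \cite{Tan,BP}. A $p$-wave resonance requires two two-body contacts \cite{Yoshida,YTZ}, and both have been measured in three dimensions \cite{Luciuk}. Their two-dimensional counterparts were studied in Refs.~\cite{ZZ,Peng,HuLiu}, where correlations among more than two atoms were set aside.

Larger clusters cannot always be ignored. For resonant bosons the Efimov effect brings in a three-body contact \cite{BKP,CW}, which has been seen by Ramsey interferometry \cite{Fletcher}. A three-body contact is also needed in the energy relation of spinless fermions in one dimension \cite{Sekino}.

For identical fermions at a two-dimensional $p$-wave resonance, Nishida, Moroz and Son found the super Efimov trimers, with energies $E_n\propto\exp(-2e^{3\pi n/4+\theta})$ \cite{NMS}. Zhang and Yu introduced the associated contact $C_\theta=\partial E/\partial\theta$ and computed its contribution to the tails by matching in the three-body sector \cite{ZY}. They also expressed the three-body loss rate through $C_\theta$ and a nonuniversal inelasticity. To our knowledge these are the most complete relations available for this gas. The effective theory, however, has two further marginal couplings, which act between dimers. Their flow was derived and integrated numerically in Ref.~\cite{NMS}, where it indicated a tower of tetramers, and Jiang and Zhou found that fluctuations strongly modify the corresponding term in the pairing energy \cite{JZ}. These couplings have not been included in the universal relations.

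In this work we complete the relations for any number of atoms. We set $\hbar=m=1$ and write the phase shift as $\cot\delta=-1/(sk^2)+(2/\pi)\ln(kR)$. For a momentum scale $\mu$ we define
\begin{align}
&L=-\ln(\mu R),&&\Theta=\tfrac43(\ln L-\theta),\notag\\
&u=\cot\Theta-1,&&h=\tfrac12(\sin2\Theta-\cos2\Theta).
\end{align}
A dot means $d/d\ln L=\frac43\,d/d\Theta$. The trimers lie at integer $\Theta/\pi$. Two nearby dimers have angular momentum $\ell=0$ or $\pm2$. We label these channels by $\ell=0,2$ and put $\sigma_0=2$, $\sigma_2=1$. Each channel is described by a solution of
\begin{align}
\ddot F_\ell=\left[\tfrac14+8(u+\sigma_\ell)\right]F_\ell,\qquad
y_\ell\equiv\frac{\dot F_\ell}{F_\ell}-\frac12,\label{F}
\end{align}
where $y_\ell$ is the dimensionless dimer-dimer coupling. The dimer-dimer and atom-dimer correlations at the scale $\mu$, defined in Eq.~(\ref{XYdef}) below, are
\begin{align}
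Y_\ell&=D_\ell|F_\ell|^2,\label{Y}\\
X&=C_\theta+\sum_\ell\left[8(u+\sigma_\ell)-|y_\ell|^2-{\rm Re}\,y_\ell\right]Y_\ell.\label{X}
\end{align}
The constants $D_0,D_2\ge0$ are the four-body contacts. They vanish for three atoms.

The functions $F_\ell$ become universal at low energy. Every physical solution of Eq.~(\ref{F}) approaches, up to normalization,
\begin{align}
F_\ell(\Theta)={}&\frac{\Gamma(1-\beta_\ell)\Gamma(1-i\alpha_\ell)}{\Gamma(1-i\lambda_\ell)}\,e^{\lambda_\ell\Theta}\notag\\
&\times{}_2F_1\!\left(-\beta_\ell,-i\alpha_\ell;1-i\lambda_\ell;e^{2i\Theta}\right).\label{hyp}
\end{align}
Here $F_\ell(0)=1$ and $\lambda_\ell=\alpha_\ell-i\beta_\ell$, with
\begin{align}
\lambda_0&=\tfrac38\sqrt{33-32i}\approx2.3564-0.9549i,\notag\\
\lambda_2&=\tfrac38\sqrt{1-32i}\approx1.5236-1.4768i.\label{lambda}
\end{align}
With each period of $\Theta$, the memory of the microscopic four-body interaction shrinks by $e^{-2\pi\alpha_\ell}$. This factor is $3.7\times10^{-7}$ for $\ell=0$ and $7.0\times10^{-5}$ for $\ell=2$.

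Our results hold to leading order in $1/L$, for $|u|,|y_\ell|\ll L$. In the tails, $\mu$ is much larger than the momenta set by the density, the temperature and $|s|^{-1/2}$. We take $\mu$ and the momenta of the gas to lie between the same two trimer scales, and label this interval $0<\Theta<\pi$. Fast decay products are assumed to leave the trap. The tail formulas are valid for any solution of Eq.~(\ref{F}), whether or not it has reached the form (\ref{hyp}).

We first consider radio-frequency transfer to a noninteracting state, normalized by $\int d\omega\,I_{\rm rf}=N$. With the two-body contacts $C_s=-\partial E/\partial s^{-1}$ and $C_R=-\partial E/\partial R^{-1}$, the tail is
\begin{align}
I_{\rm rf}(\omega)={}&\frac{2C_s}{\pi\omega}+\frac{C_R}{R\omega^2}\notag\\
&+\frac{1}{L\omega^2}\Big[hX-\sum_\ell\left(|y_\ell|^2+4u+8\sigma_\ell\right)Y_\ell\Big],\label{rf}
\end{align}
where $\mu=\sqrt\omega$. For three atoms the last line takes the form used in Ref.~\cite{ZY}, $C_\theta f/[3\omega^2\ln(\sqrt\omega R)]$, with
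\begin{align}
f=\tfrac32\cos2\Theta-\tfrac32\sin2\Theta.\label{f}
\end{align}
The function given there, $74\cos2\Theta-20\sin2\Theta-83$, is different. It does not satisfy the first-moment sum rule, Eq.~(\ref{M1}) below, whereas Eq.~(\ref{f}) does.

The angle-averaged momentum distribution, normalized with the measure $d^2q$, has the tail
\begin{align}
n(q)={}&\frac{2C_s}{\pi^2q^2}+\frac{2C_R}{\pi Rq^4}+\frac{2C_{s,P}(q)}{\pi^2q^4}\notag\\
&+\frac{2}{\pi Lq^4}\Big[\left(h-\tfrac16\right)X-\sum_\ell\left(|y_\ell|^2+4\sigma_\ell\right)Y_\ell\Big],\label{nq}
\end{align}
where $\mu=q$. The quantity $C_{s,P}$ measures the center-of-mass energy of close pairs. It depends on the scale according to
\begin{align}
\frac{dC_{s,P}}{dL}=-\frac{\pi}{2L^2}\Big[\frac X3+\sum_\ell|y_\ell|^2Y_\ell\Big].\label{CP}
\end{align}
For three atoms $C_{s,P}={\rm const}+\pi C_\theta/6L$. The second term cancels the $-\frac16$ in Eq.~(\ref{nq}) and leaves $-\sqrt2\,C_\theta\cos(2\Theta+\pi/4)/(\pi Lq^4)$, in agreement with Ref.~\cite{ZY}.

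The four-body terms are not small in a gas. At $\mu\sim\sqrt T$, a normal gas is a weakly interacting mixture of atoms and dimers, with densities $n_a$ and $n_d$. Wick's theorem applied to Eq.~(\ref{XYdef}) gives, per unit area,
\begin{align}
X=\frac{8\pi n_an_d}{3L\sin^2\Theta},\quad
Y_\ell=\frac{\pi n_d^2}{2\sigma_\ell L},\quad
C_s=\frac{\pi n_d}{2L}.\label{gas}
\end{align}
The relative weight of the new terms is thus set by $n_d/n_a$, with no additional power of $1/L$ or $1/q$. For the ideal mixture on resonance, in chemical equilibrium at fugacity $z$, one has $n_d/n_a=-4\ln(1-z^2)/\ln(1+z)$. This exceeds one for $z\gtrsim0.22$.

Momentum-resolved spectroscopy \cite{Stewart} can separate $X$ from the other terms. An atom of momentum $q$ that recoils against a dimer produces a line at $\omega=3q^2/4$, apart from the main line at $\omega=q^2$. Its share of $n(q)$ is
\begin{align}
n_{3/4}(q)=\frac{2X}{3\pi Lq^4}\left(13-12\cos2\Theta+3\sin2\Theta\right).\label{branch}
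\end{align}
No two-body contact contributes to this line.

The four-body contacts also control the loss. Two dimers can relax into a deeper trimer and an atom, even when no deep dimer exists. This channel was pointed out by Levinsen, Cooper and Gurarie, who estimated relaxation rates by scaling arguments \cite{LCG}. We find that the trimer at $\Theta=-j\pi$, $j=0,1,\dots$, is formed at the rate
\begin{align}
\gamma_j=12\pi\sum_\ell D_\ell|F_\ell(-j\pi)|^2.\label{partial}
\end{align}
For the universal solution (\ref{hyp}), $|F_\ell(-j\pi)|^2=e^{-2\pi\alpha_\ell j}$. Each event removes four atoms, so
\begin{align}
\frac{dN}{dt}=-48\pi\sum_\ell\frac{D_\ell}{1-e^{-2\pi\alpha_\ell}}.\label{loss}
\end{align}
In the normal gas, Eqs.~(\ref{Y}) and (\ref{gas}) give an explicit law for the total density $n=n_a+2n_d$,
\begin{align}
\frac{dn}{dt}=-\frac{24\pi^2n_d^2}{L}\sum_\ell\frac{|F_\ell(\Theta)|^{-2}}{\sigma_\ell(1-e^{-2\pi\alpha_\ell})},\label{lossgas}
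\end{align}
with $\mu\sim\sqrt T$. The rate coefficient depends on the interaction only through $R$ and $\theta$. Any decay into deep dimers is additional.

The same relaxation broadens the $\ell=\pm2$ tetramers, which correspond to zeros of $F_2$. Equation (\ref{hyp}) places a tetramer at a value of $\ln L$ smaller by $0.188$ than that of each trimer. This reproduces the numerical result of Ref.~\cite{NMS}. The zeros are not real, however, and the width of a tetramer of energy $E_4$ is
\begin{align}
\frac{\Gamma_4}{|E_4|}\approx5.3\times10^{-5}\,L,\qquad L=-\ln\big(\sqrt{|E_4|}R\big),\label{width}
\end{align}
as long as this ratio is small. It grows by $e^{3\pi/4}\approx10.6$ from one level to the next. Only finitely many members of the tower are therefore narrow.

We now derive these results. We use the effective theory of Ref.~\cite{NMS} with momentum cutoff $\mu$, in unit area:
\begin{align}
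H={}&\int d^2r\Big[-\psi^\dagger\frac{\nabla^2}{2}\psi+d_a^\dagger\Big(\nu-\frac{\nabla^2}{4}\Big)d_a\Big]\notag\\
&+H_g+v_3O_3+\sum_\ell w_\ell Q_\ell,\label{H}\\
H_g={}&\frac g2\sum_{\mathbf P,\mathbf k}k_a\psi^\dagger_{\mathbf P/2+\mathbf k}\psi^\dagger_{\mathbf P/2-\mathbf k}d_{a\mathbf P}+{\rm h.c.}\notag
\end{align}
The index $a=x,y$ is summed. With $d_\pm=(d_x\pm id_y)/\sqrt2$,
\begin{align}
O_3&=\int d^2r\,\psi^\dagger d_a^\dagger d_a\psi,\quad
Q_0=2\int d^2r\,d_+^\dagger d_-^\dagger d_-d_+,\notag\\
Q_2&=\int d^2r\,\big(d_+^{\dagger2}d_+^2+d_-^{\dagger2}d_-^2\big).
\end{align}
The couplings $g^2$, $v_3$, $v_4$, $v_4'$ of Ref.~\cite{NMS} are our $g^2/8$, $-v_3$, $-w_0$, $-w_2$. The flow equations derived there become
\begin{align}
\pi\,dg^2/dL&=-\tfrac18g^4,\notag\\
\pi\,dv_3/dL&=-\tfrac1{12}g^4-\tfrac{11}{24}g^2v_3-\tfrac23v_3^2,\label{flow}\\
\pi\,dw_\ell/dL&=\tfrac1{16}\sigma_\ell g^4+\tfrac14g^2v_3-\tfrac14g^2w_\ell-2w_\ell^2.\notag
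\end{align}
Together with the matching to the phase shift \cite{ZY}, they give
\begin{align}
g^2=\frac{8\pi}L,\quad\nu=\frac{g^2}{16}\Big(\frac{\mu^2}\pi-\frac1s\Big),\quad v_3=\frac{g^2u}4.\label{coup}
\end{align}
Setting $w_\ell=g^2y_\ell/16$ turns the last of Eqs.~(\ref{flow}) into
\begin{align}
\dot y_\ell=8(u+\sigma_\ell)-y_\ell-y_\ell^2,\label{ric}
\end{align}
which is the Riccati form of Eq.~(\ref{F}).

The tails follow from the operator product expansion \cite{BP,BKP}. We call momenta of the order of the probe hard, and lower ones soft. A hard pair can be created only by annihilating a soft dimer, so every operator in the tails contains both $d^\dagger$ and $d$. Fields and gradients have dimension one, and $\partial_t$ has dimension two. After spatial integration and angular averaging, the operators up to dimension four are $O_3$, $Q_0$, $Q_2$ and
\begin{align}
O_d&=\int d^2r\,d_a^\dagger d_a,\quad
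O_P=-\frac14\int d^2r\,d_a^\dagger\nabla^2d_a,\notag\\
O_\epsilon&={\rm Re}\int d^2r\,d_a^\dagger\Big(i\partial_t+\frac{\nabla^2}4\Big)d_a.
\end{align}
We use the same symbols for expectation values and define
\begin{align}
&C_s=\frac{g^2O_d}{16},&&C_{s,P}=\frac{g^2O_P}{16},\notag\\
&X=\frac{g^2O_3}{3\sin^2\Theta},&&Y_\ell=\frac{g^2Q_\ell}{16}.\label{XYdef}
\end{align}
When the operators are taken at the scale of the probe, their coefficients contain no large logarithm, and each loop costs a factor $1/L$. It is then enough to treat the hard modes at tree level in soft background fields \cite{NSVZ}. Three backgrounds fix all the coefficients. In each we find the occupation $(2\pi)^2n$ of a hard mode and the frequency at which it is transferred. The spectrum follows from the measure $d^2k/(2\pi)^2\to dk^2/4\pi$.

The first background is a dimer wave $\mathbf d$ with momentum $\mathbf P$ and energy $P^2/4+\epsilon$. It creates a pair of relative momentum $\mathbf k=\mathbf q-\mathbf P/2$ with amplitude $g\,\mathbf k\cdot\mathbf d/(\epsilon-k^2)$. Transfer occurs at $\omega=k^2-\epsilon$. Averaging over directions gives
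\begin{align}
(2\pi)^2q^4n&=\tfrac12g^2\left(q^2O_d+2O_\epsilon+O_P\right),\notag\\
4\pi\omega^2I_{\rm rf}&=\tfrac12g^2\left(\omega O_d+O_\epsilon\right).\label{two}
\end{align}
These coefficients agree with Ref.~\cite{ZY}. They are exact, because the only loop in the two-body sector is the dimer self-energy.

The second background is a uniform static $\mathbf d$, kept to fourth order. Put $\Sigma=v_3|\mathbf d|^2$ and $\Delta=g^2|\hat{\mathbf k}\cdot\mathbf d|^2$. The hard atoms have a BCS Hamiltonian, with $\xi_k=k^2/2+\Sigma$ and $E_k=(\xi_k^2+k^2\Delta)^{1/2}$. The occupation and the transfer frequency are
\begin{align}
\frac12\Big(1-\frac{\xi_k}{E_k}\Big)&\simeq\frac\Delta{k^2}-\frac{4\Sigma\Delta+3\Delta^2}{k^4},\notag\\
\omega=k^2/2+E_k&\simeq k^2+\Sigma+\Delta.
\end{align}
Eliminating $k$ gives $4\pi I_{\rm rf}=\Delta/\omega-(3\Sigma\Delta+2\Delta^2)/\omega^2$. The angular average of $|\hat{\mathbf k}\cdot\mathbf d|^4$ is $(2|\mathbf d|^4+|\mathbf d\cdot\mathbf d|^2)/8$. Hence $\Sigma\Delta\to\frac12g^2v_3\sum_\ell Q_\ell$ and $\Delta^2\to\frac14g^4\sum_\ell\sigma_\ell Q_\ell$, and the four-body contributions are
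\begin{align}
(2\pi)^2q^4n&=-g^2\sum_\ell(8u+12\sigma_\ell)Y_\ell,\notag\\
4\pi\omega^2I_{\rm rf}&=-g^2\sum_\ell(6u+8\sigma_\ell)Y_\ell.\label{four}
\end{align}

The third background is an atom and a dimer at rest, $\psi_0^\dagger d_{a0}^\dagger|0\rangle$, at zero energy. This state couples with strength $gk_a$ to $\psi_{\mathbf k}^\dagger\psi_{-\mathbf k}^\dagger\psi_0^\dagger|0\rangle$, of energy $k^2$. It couples with strength $v_3\delta_{ab}$ to each of the two states $\psi_{\pm\mathbf k}^\dagger d_{b,\mp\mathbf k}^\dagger|0\rangle$, of energy $3k^2/4$. The matrix element between either of these and the three-atom state is $-gk_b/2$. The amplitudes $\mathcal A$ of the three-atom state and $\mathcal B_b$ of the atom-dimer states therefore satisfy
\begin{align}
-k^2\mathcal A&=gk_a-gk_b\mathcal B_b,\notag\\
-\tfrac34k^2\mathcal B_b&=v_3\delta_{ab}-\tfrac12gk_b\mathcal A.
\end{align}
At large $k$,
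\begin{align}
\mathcal B_b&=-\frac4{3k^2}\Big(v_3\delta_{ab}+\frac{g^2}2\hat k_a\hat k_b\Big),\notag\\
\mathcal A&=-\frac{gk_a}{k^2}\Big[1+\frac4{3k^2}\Big(v_3+\frac{g^2}2\Big)\Big].\label{AB}
\end{align}
The averaged occupation $|\mathcal A|^2+\sum_b|\mathcal B_b|^2$ equals $g^2/2k^2+W/k^4$, where
\begin{align}
W=\tfrac19\left(16v_3^2+20g^2v_3+8g^4\right).
\end{align}

After the atom $\mathbf k$ is transferred, the remaining state is $(\mathcal A\psi_{-\mathbf k}^\dagger\psi_0^\dagger+\mathcal B_bd_{b,-\mathbf k}^\dagger)|0\rangle$. Its two components have energies $k^2/2$ and $k^2/4$ and are still coupled by $-gk_b/2$. The coupling raises the upper level by $g^2$. It also changes the amplitude of the lower level to $\mathcal B_b+2gk_b\mathcal A/k^2$. The line at $\omega=3k^2/4$ thus has weight $W'/k^4$, with
\begin{align}
W'=\tfrac{16}9\left(v_3^2+2g^2v_3+2g^4\right).
\end{align}
This is Eq.~(\ref{branch}). The remaining weight lies at $\omega=k^2+g^2$. The coefficient of $O_3$ in $4\pi\omega^2I_{\rm rf}$ is then
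\begin{align}
(W-W')+\tfrac12g^4+\tfrac34W'=\tfrac43v_3^2+\tfrac43g^2v_3+\tfrac12g^4.
\end{align}
By Eqs.~(\ref{coup}) and (\ref{XYdef}), the three-body contributions are
\begin{align}
(2\pi)^2q^4n&=g^2\left(h+\tfrac56\right)X,\notag\\
4\pi\omega^2I_{\rm rf}&=\tfrac12g^2(h+1)X.\label{three}
\end{align}

Next we find how the operators depend on the scale. Lowering the cutoff removes a shell of measure $k^2dL/2\pi$, and each expectation value loses the contribution of that shell. The product $gd_a$ is not renormalized, since $g$ runs only through the normalization of the dimer field.

Two soft dimers create a hard dimer pair with amplitude $-4w_\ell/k^2$, whose shell integral is $-y_\ell\,d\ln L$. Thus $g^4Q_\ell$ grows at the rate $2\,{\rm Re}\,y_\ell$, and
\begin{align}
\dot Y_\ell=(1+2\,{\rm Re}\,y_\ell)Y_\ell.\label{Ydot}
\end{align}
This integrates to Eq.~(\ref{Y}).

The shell integral of $\mathcal B_b$ is $-\frac43\cot\Theta\,\delta_{ab}\,d\ln L$. The operator $O_3$ also counts a soft dimer together with a hard atom emitted by another dimer, and the density of such atoms in the shell is $2|\mathbf d|^2d\ln L$. Therefore
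\begin{align}
\frac{d(g^2O_3)}{d\ln L}=\frac83\cot\Theta\;g^2O_3-32\sum_\ell Y_\ell,
\end{align}
or $\dot X=8\dot u\sum_\ell Y_\ell$. Each term in the sum of Eq.~(\ref{X}) equals $D_\ell\{[\frac14+8(u+\sigma_\ell)]|F_\ell|^2-|\dot F_\ell|^2\}$. By Eq.~(\ref{F}) its derivative is $8\dot uY_\ell$, which establishes Eq.~(\ref{X}). The operator identified with $C_\theta$ in Ref.~\cite{ZY} is our $X$. It is independent of the cutoff only when the $D_\ell$ vanish.

The operators $g^2O_P$ and $g^2O_\epsilon$ change through the hard dimers. Those recoiling against an atom have occupation $g^2X/3k^4$, by Eq.~(\ref{AB}), and $\epsilon=-3k^2/4$. Those recoiling against a dimer have occupation $g^2\sum_\ell|y_\ell|^2Y_\ell/k^4$ and $\epsilon=-k^2/2$. Weighting the occupations with $k^2/4$ gives Eq.~(\ref{CP}). Weighting them with $\epsilon$ gives
\begin{align}
\frac d{dL}\frac{O_\epsilon}L=\frac1{L^2}\Big[X+2\sum_\ell|y_\ell|^2Y_\ell\Big].\label{epsflow}
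\end{align}
Equations (\ref{ric}) and (\ref{Ydot}) imply
\begin{align}
\frac{d(Y_\ell\,{\rm Re}\,y_\ell)}{d\ln L}=\left[8(u+\sigma_\ell)+|y_\ell|^2\right]Y_\ell,\label{ident}
\end{align}
so Eq.~(\ref{epsflow}) is solved by
\begin{align}
O_\epsilon&=LC_R/R-C_\theta+\sum_\ell Y_\ell\,{\rm Re}\,y_\ell\notag\\
&=LC_R/R-X+\sum_\ell\left[8(u+\sigma_\ell)-|y_\ell|^2\right]Y_\ell.\label{eps}
\end{align}
Adding Eqs.~(\ref{two}), (\ref{four}) and (\ref{three}) and inserting Eq.~(\ref{eps}) yields the tails (\ref{rf}) and (\ref{nq}).

So far $C_\theta$, $C_R$ and $D_\ell$ are integration constants. For real $y_\ell$ they are adiabatic derivatives. To see this, write the Lagrangian in terms of $gd_a$. At fixed $\mu$, the parameters $R$ and $\theta$ then enter only through $1/g^2=L/8\pi$, $v_3/g^2=u/4$ and $w_\ell/g^4=Ly_\ell/128\pi$. With the functions $y_\ell(\Theta)$ held fixed, the Hellmann--Feynman theorem gives
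\begin{align}
\partial E/\partial\theta&=X-\sum_\ell\dot y_\ell Y_\ell,\notag\\
L\,\partial E/\partial\ln R&=O_\epsilon+X-\sum_\ell(y_\ell+\dot y_\ell)Y_\ell.
\end{align}
By Eqs.~(\ref{X}), (\ref{ric}) and (\ref{eps}), these equal $C_\theta$ and $LC_R/R$. Similarly, let $F_\ell\to F_\ell+\zeta G_\ell$, where $G_\ell$ solves Eq.~(\ref{F}) with $F_\ell\dot G_\ell-\dot F_\ell G_\ell=1$. Then $\delta y_\ell=\zeta/F_\ell^2$ to first order, and $\partial E/\partial\zeta=D_\ell$. For a decaying gas, Eqs.~(\ref{Y}), (\ref{X}) and (\ref{eps}) serve as the definitions.

Two sum rules test the coefficients. The first moment of the spectrum is $M_1=\sum_{\mathbf q}\langle\psi_{\mathbf q}^\dagger[H_{\rm int},\psi_{\mathbf q}]\rangle=-\langle H_g\rangle-v_3O_3$, where $H_{\rm int}$ is the second line of Eq.~(\ref{H}). The equation of motion of $d_a$ gives
\begin{align}
O_\epsilon=\nu O_d+\tfrac12\langle H_g\rangle+v_3O_3+2\sum_\ell Y_\ell\,{\rm Re}\,y_\ell.
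\end{align}
Eliminating $\langle H_g\rangle$, we obtain
\begin{align}
M_1={}&2C_s\Big(\frac{\mu^2}\pi-\frac1s\Big)-\frac{2LC_R}R+2C_\theta\notag\\
&+\tfrac38(\sin2\Theta+\cos2\Theta-1)X+2\sum_\ell Y_\ell\,{\rm Re}\,y_\ell.\label{M1}
\end{align}
The cutoff dependence must come from the tail, so $dM_1/d\ln\mu=2\omega^2I_{\rm rf}$ at $\omega=\mu^2$. Differentiating with $\dot X=8\dot u\sum_\ell Y_\ell$ and Eq.~(\ref{ident}) reproduces every term of Eq.~(\ref{rf}). This second derivation makes no use of final states. For three atoms the $C_\theta$ term of $M_1$ is bounded, whereas a constant in $f$ would make it grow as $\ln L$.

The second test is that the total energy must not depend on the cutoff. The energy is the sum of the atomic kinetic energy, $O_P+\nu O_d$, $-M_1$ and $\sum_\ell Y_\ell\,{\rm Re}\,y_\ell$. With Eqs.~(\ref{CP}) and (\ref{ident}), the condition at $q^2=\omega=\mu^2$ reads
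\begin{align}
2\omega^2I_{\rm rf}-\pi q^4n={}&\frac2\pi\left(\mu^2C_s-C_{s,P}\right)\notag\\
&+\frac1L\Big[\frac X3-8\sum_\ell(u+\sigma_\ell)Y_\ell\Big].
\end{align}
Equations (\ref{rf}) and (\ref{nq}) satisfy it identically.

To obtain the loss we must carry $y_\ell$ through a trimer scale $L_*$. There $v_3\simeq3\pi/2x$, with $x=L-L_*$, and Eqs.~(\ref{flow}) fail for $|x|\lesssim1$. In Ref.~\cite{NMS} the pole was avoided by adding a small imaginary part, as a numerical device taken from Ref.~\cite{SM}. Since the imaginary part is the quantity we want, we solve this region to all orders in $v_3$ and to first order in $g^2$.

For $|x|\ll L_*$, the atom-dimer amplitude is that of a zero-range $s$-wave interaction, $T(E)=3\pi/\ln[B/(-E-i0)]$, where $B$ is the trimer binding energy. At order $g^2$, one of two dimers at rest splits into two atoms. These scatter repeatedly from the other dimer and then recombine. With atom momenta $\mathbf k$ and $\mathbf p$, the intermediate energy is $\mathcal E=\frac34(k^2+p^2)+\frac12\mathbf k\cdot\mathbf p$. The scattered wave is $[\chi(\mathbf p)-\chi(\mathbf k)]/\mathcal E$, and $\chi$ obeys the Skorniakov--Ter-Martirosian equation
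\begin{align}
\frac{\chi(\mathbf k)}{T(-2k^2/3)}=-\frac{gk_a}{k^2}+\int\frac{d^2p}{(2\pi)^2}\frac{\chi(\mathbf p)}{\mathcal E}.
\end{align}
Put $\chi=-(3\pi/2)gk_a\phi(x)/k^2$, with $x=\frac12\ln(3B/2k^2)$. Then
\begin{align}
(x+i0)\phi(x)&=1+\int dx'K(x-x')\phi(x'),\label{stm}\\
K(x)&=\frac3{4\pi}\int_0^{2\pi}\frac{\cos\varphi\,d\varphi}{3\cosh x+\cos\varphi}.\notag
\end{align}
Recombination of the pair adds to each $w_\ell$ the amount
\begin{align}
-\int\frac{d^2k}{(2\pi)^2}\frac{gk_a\chi(\mathbf k)}{k^2}=\frac{3g^2}8\int dx\,\phi(x),\label{dw}
\end{align}
with no sum on $a$. For $|x|\gg1$ we have $\phi\simeq1/x$, and Eq.~(\ref{dw}) reduces to the $g^2v_3$ term of Eqs.~(\ref{flow}).

Like the three-boson problem at zero energy \cite{Mora}, Eq.~(\ref{stm}) can be solved exactly. The kernel is real, even and exponentially decaying, so its Fourier transform $\hat K$ is real. In Fourier space the equation is of first order, and its outgoing solution is
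\begin{align}
\phi(x)=-i\int_0^\infty\! d\tau\,e^{i\tau x-iS(\tau)},\quad
S(\tau)=\int_0^\tau\! d\tau'\hat K(\tau').
\end{align}
One integration by parts verifies this. Since $S(0)=0$, Dirichlet's formula gives
\begin{align}
\int_{-x_0}^{x_0}\!dx\,\phi=-2i\int_0^\infty\! d\tau\,\frac{\sin\tau x_0}\tau\,e^{-iS(\tau)}\to-i\pi
\end{align}
for $x_0\to\infty$. This is also the integral of $1/(x+i0)$. Rescattering only multiplies the outgoing trimer wave by the phase $e^{-iS(\infty)}$.

Choose $1\ll x_0\ll L_*$. The other terms of Eq.~(\ref{ric}) change $y_\ell$ across this region by $O(x_0/L_*)$, up to logarithms. Hence $F_\ell$ is continuous at a trimer scale, and $y_\ell$ jumps by $-6\pi i$. This is equivalent to solving Eq.~(\ref{F}) along $\Theta+i0$.

The flux $J_\ell=|F_\ell|^2\,{\rm Im}\,y_\ell$ is constant between trimer scales, because Eq.~(\ref{F}) has real coefficients there. At each trimer scale it drops by $6\pi|F_\ell|^2$. The total rate of inelastic events is $-2\sum_\ell Q_\ell\,{\rm Im}\,w_\ell=-2\sum_\ell D_\ell J_\ell$. Each deeper trimer thus contributes the rate (\ref{partial}).

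It remains to solve Eq.~(\ref{F}) for ${\rm Im}\,\Theta>0$. Dropping the index $\ell$, it reads $d^2F/d\Theta^2=(A+\frac92\cot\Theta)F$, with $A=\frac9{64}+\frac92(\sigma-1)$. Let $Z=e^{2i\Theta}$, so that $\cot\Theta=-i(1+Z)/(1-Z)$. Write $F=e^{\lambda\Theta}\Phi(Z)$ with $\lambda^2=A-9i/2$, which gives Eq.~(\ref{lambda}). With $\vartheta=Z\,d/dZ$ we find
\begin{align}
\vartheta(\vartheta-i\lambda)\Phi=Z(\vartheta-\beta)(\vartheta-i\alpha)\Phi.
\end{align}
This is the hypergeometric equation. Its solution regular at $Z=0$ gives Eq.~(\ref{hyp}), which we call $F^+$. The series converges on $|Z|=1$, and the prefactor follows from Gauss's formula at $Z=1$. A second solution $F^-$ is obtained by reversing the signs of $\lambda$, $\alpha$ and $\beta$. Neither solution vanishes at the trimer scales, and
\begin{align}
F^\pm(\Theta+\pi)=e^{\pm\pi\lambda}F^\pm(\Theta).
\end{align}

The flux of $F^-$ decreases at every trimer scale and tends to zero as $\Theta\to\infty$. It is therefore positive, which would mean that dimers are emitted from short distances. A physical system has $J\le0$, so its solution always contains $F^+$. The relative admixture of $F^-$ falls by $e^{-2\pi\alpha}$ per period. This establishes Eq.~(\ref{hyp}) as the unique low-energy limit, and with it Eqs.~(\ref{loss}) and (\ref{lossgas}). The flux of $F^+$ is strictly negative, so $F^+$ has no real zero.

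Finally we locate the complex zero of $F_2$ just below $\Theta=\pi$. Put $\Theta=\pi-r$. The expansion of ${}_2F_1$ about $Z=1$ (Ref.~\cite{AS}, Eq.~15.3.11) gives
\begin{align}
e^{-\pi\lambda}F={}&f_0(r)-\tfrac92(\ln r-1+\kappa)f_1(r),\label{frob}\\
\kappa={}&\ln2+2\gamma_E+\Psi(1-\beta)+\Psi(1-i\alpha)\notag\\
&+2\lambda/9+i\pi/2,\notag
\end{align}
where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. Using $\alpha\beta=9/4$, one finds ${\rm Im}\,\kappa=-\pi/(e^{2\pi\alpha}-1)$. For $\ell=2$, ${\rm Re}\,\kappa\approx2.890$, and the differential equation gives the real series
\begin{align}
f_0&=1-15.117r^2+18.004r^3-8.354r^4+0.807r^5+\dots,\notag\\
f_1&=r-2.25r^2+1.711r^3-0.543r^4+\dots.
\end{align}
The real part of Eq.~(\ref{frob}) vanishes at $r\approx0.250$, where $f_1\approx0.134$. This corresponds to a shift $3r/4\approx0.188$ in $\ln L$.

The Wronskian of this real part with $f_1$ equals one, so its slope at the zero is $-1/f_1$. The full zero is therefore displaced by ${\rm Im}\,r=-\frac92f_1^2\,{\rm Im}\,\kappa$. Near the corresponding value $L_4$, the coupling is $w_2\simeq\pi/[2(L-L_4)]$. This is the running coupling of two dimers that have a pole at $E\propto-e^{-2L_4}/R^2$. Its width satisfies
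\begin{align}
\frac{\Gamma_4}{|E_4|}=-4\,{\rm Im}\,L_4=\frac{27\pi f_1^2}{2(e^{2\pi\alpha_2}-1)}\,L,
\end{align}
which is Eq.~(\ref{width}).

In summary, the universal relations of the two-dimensional $p$-wave gas require two four-body contacts in addition to the super Efimov contact. With them we have obtained the complete $1/\omega^2$ and $1/q^4$ tails, a corrected three-body radio-frequency coefficient, and a loss rate that contains no inelasticity parameter. The four-body scaling functions are given in closed form and also determine the tetramer widths. Like the super Efimov law itself, these results are asymptotic in $L$. For the moderate values of $L$ in present experiments, a quantitative comparison will need the next order in $1/L$, which we have not computed.

\end{document}
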